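\documentclass[a4paper,twoside,10pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{\it Remark\/}

\def\C{\mathbf C}
\def\Q{\mathbf Q}
\def\R{\mathbf R}
\def\Z{\mathbf Z}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}

\title{Analytical invariance of the semigroups of quasi-ordinary and toric singularities by a pencil of derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}
\noindent{\bf Abstract.}
Let $(X,0)$ be an irreducible quasi-ordinary hypersurface germ, or the germ of an affine toric variety, normal or not, at its fixed point. Gonz\'alez P\'erez and Gonzalez-Sprinberg proved that the graded rings of certain divisorial valuations on $(X,0)$ are isomorphic to the algebra of the semigroup of the germ, and that this semigroup is an analytical invariant. We give an elementary proof of both statements. Gubeladze's isomorphism theorem, on which their proof depends, is replaced by a few lines of linear algebra: the eigenvalues of a pencil of derivations form a semigroup, which specializes bijectively to each of the two semigroups to be compared. Neither fans nor the conjugacy of maximal tori are used.
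\end{quote}

\section*{Introduction}

An irreducible {\it quasi-ordinary} hypersurface germ $(S,0)$ is parametrized, like a plane branch, by a fractional power series $\zeta$. From $\zeta$ one reads finitely many {\it characteristic exponents}, and from these a semigroup $\Gamma$, introduced by Gonz\'alez P\'erez (see \cite{GP1}). The series depends on a choice of projection, and the problem is to show that $\Gamma$ depends only on the analytic algebra of the germ.

This was first deduced from the topological classification of Gau and Lipman (\cite{Gau}, \cite{Lipman}). Popescu-Pampu \cite{PP3} proved the analytical invariance of the normalized characteristic exponents by means of blow-ups determined by the singular locus. The work closest to this Note is that of Gonz\'alez P\'erez and Gonzalez-Sprinberg \cite{GG}. They attach a graded ring $\gr_D(X,0)$ to an irreducible algebroid germ $(X,0)$ and to each component $D$ of the exceptional divisor of the normalized blow-up of the closed point of its normalization. Their results, which we prove again here, are the following.

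\begin{itemize}
\item
For the germ of an affine toric variety $Z^\Lambda=\Spec\C[\Lambda]$ at its fixed point, every ring $\gr_D(Z^\Lambda,0)$ is isomorphic to $\C[\Lambda]$, and the germ determines $\Lambda$ up to isomorphism (Proposition \ref{tor} and Corollary \ref{torinv}).

\item
For a quasi-ordinary hypersurface germ, every ring $\gr_D(S,0)$ is isomorphic to $\C[\Gamma]$, and the germ determines $\Gamma$ up to isomorphism. Hence it determines the normalized characteristic exponents (Proposition \ref{qo} and Corollaries \ref{qoinv} and \ref{exp}).
\end{itemize}

The deep step in \cite{GG} is the passage from the algebra to the semigroup. It is done by quoting Gubeladze's solution of the isomorphism problem for monoid rings \cite{Gu}. For graded algebras the usual shorter route is to apply Borel's theorem on the conjugacy of maximal tori to the group of graded automorphisms. That method also applies to complete toric rings (see \cite{IT}, \S 3.6, and the earlier result of Demushkin \cite{De}). It rests on the structure theory of linear algebraic groups.

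Our contribution is a direct proof of this step (Lemma \ref{pencil}). Two monomial bases of a graded algebra give two Euler derivations $\delta$ and $\delta'$, whose spectra are copies of the two semigroups. By the Leibniz rule the spectrum of $(1-t)\delta+t\delta'$ is also a semigroup, and it is enough to put $t=0$ and $t=1$. Joining two regular elements of a Lie algebra is familiar from the proof of the conjugacy of Cartan subalgebras (\cite{Serre}, Chapter III), and Lie algebras of derivations are used to reconstruct simplicial semigroups in \cite{CGM}. We know of no earlier occurrence of the eigenvalue argument.

The remaining steps are proved in full, but their ideas are not new. The use of $\gr_D$ comes from \cite{GG}. Lemma \ref{char} goes back to Lipman \cite{Lipman} and, for the normalization, to Gonz\'alez P\'erez \cite{GP3}. The expansion in semi-roots, classical for plane branches, is that of \cite{GP1}. The description of the blow-up by a fan is replaced by the standard remark that a torus cannot permute a finite set non-trivially. Besides basic algebra, we take for granted only the normalization of a toric germ and the Jung-Abhyankar theorem, which is needed to define $\Gamma$.

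\section{A reminder on toric germs}\label{s1}

Germs are algebroid and of positive dimension, and their isomorphisms are the $\C$-algebra isomorphisms of their complete local rings.

Let $\Lambda$ be a finitely generated sub-semigroup of a lattice, with $\Lambda\cap(-\Lambda)=\{0\}$. Let $M$ be the group and $\rho^\vee$ the cone that it spans, and put $\bar\Lambda=\rho^\vee\cap M$. The germ $(Z^\Lambda,0)$ has as analytic algebra the ring $\C[[\Lambda]]$ of series $\sum_{u\in\Lambda}c_uX^u$. The semigroup $\bar\Lambda$ is finitely generated, and the normalization of $\C[[\Lambda]]$ is $\C[[\bar\Lambda]]$ (see \cite{CLS}, \S\S 1.2 and 1.3, and \cite{ZS}, Chapter VIII, \S 13, for the passage to completions).

A {\it weight} is a linear form $n:M\to\Z$ which is positive on $\rho^\vee-\{0\}$. The sets $\Lambda_k=\{u\in\Lambda : n(u)=k\}$ are then finite. We write $\C[\Lambda]^{(n)}$ for the algebra $\C[\Lambda]$ graded by $\deg X^u=n(u)$. For a non-zero series $\phi$, let $\ord_n\phi$ be the least degree of its terms, and let the {\it initial form} $\phi_{|n}$ be the sum of its terms of that degree. Since $\C[\Lambda]$ is a domain, $(\phi\psi)_{|n}=\phi_{|n}\psi_{|n}$.

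A subalgebra $R\subset\C[[\bar\Lambda]]$ is filtered by the ideals $\mathfrak p_k=\{\phi\in R:\ord_n\phi\geq k\}$. Sending an element of $\mathfrak p_k$ to its part of degree $k$ gives an isomorphism of graded algebras
\begin{equation}\label{gr}
\bigoplus_{k\geq0}\mathfrak p_k/\mathfrak p_{k+1}\;\cong\;
\mathrm{span}_\C\{\phi_{|n} : 0\neq\phi\in R\}\;\subset\;\C[\bar\Lambda]^{(n)}.
\end{equation}

\section{Quasi-ordinary branches and their semigroups}\label{s2}

In this section $M=\Z^d$ and $\rho^\vee=\R^d_{\geq0}$, and $u\leq v$ means $v-u\in\rho^\vee$. Put $A=\C[[\rho^\vee\cap M]]=\C[[X_1,\dots,X_d]]$. The germ $(S,0)$ is defined by an irreducible Weierstrass polynomial $f\in A[Y]$ whose discriminant is a monomial times a unit. By the Jung-Abhyankar theorem \cite{Ab}, there is an integer $m\geq1$ such that all the roots of $f$ lie in $P=\C[[\rho^\vee\cap\frac1mM]]$. We fix a root $\zeta=\sum c_uX^u$, called a {\it quasi-ordinary branch}. The analytic algebra of $(S,0)$ is $A[\zeta]$.

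The finite group $G=\Hom(\frac1mM/M,\C^*)$ acts faithfully on $P$ by $\sigma X^u=\sigma(u)X^u$, with ring of invariants $A$. Thus $\Frac P$ is a Galois extension of $\Frac A$ with group $G$, and the roots of $f$ are the series $\sigma\zeta$.

We write $\phi\sim X^u$ if $\phi$ is $X^u$ times a unit of $P$. Differences of distinct roots divide the discriminant, so
\begin{equation}\label{dom}
\sigma\zeta\neq\tau\zeta\quad\Longrightarrow\quad\sigma\zeta-\tau\zeta\sim X^\lambda\ \mbox{ for some }\lambda\neq0 .
\end{equation}
These vectors $\lambda$ are the {\it characteristic exponents}. Applying $\tau^{-1}$ shows that all of them occur with $\tau=1$. They are totally ordered. Indeed, if $\sigma\zeta-\zeta\sim X^\lambda$ and $\tau\zeta-\zeta\sim X^\mu$ with $\lambda,\mu$ incomparable, then both are minimal exponents of $\sigma\zeta-\tau\zeta$, against (\ref{dom}). We number them $\lambda_1<\dots<\lambda_g$ and set
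\[
M_j=M+\Z\lambda_1+\dots+\Z\lambda_j,\qquad
G_j=\{\sigma\in G:\sigma(M_j)=1\}\qquad(0\leq j\leq g).
\]
By duality of finite abelian groups, $n_j:=[M_j:M_{j-1}]$ equals $[G_{j-1}:G_j]$.

\begin{lemma}\label{char}
We have $\sigma\zeta-\zeta\sim X^{\lambda_j}$ if and only if $\sigma\in G_{j-1}-G_j$, and $\sigma\zeta=\zeta$ if and only if $\sigma\in G_g$. Moreover $c_{\lambda_j}\neq0$, $\lambda_j\notin M_{j-1}$, $\deg f=n_1\cdots n_g$, and the normalization of $A[\zeta]$ is $\C[[\rho^\vee\cap M_g]]$.
\end{lemma}
{\em Proof}.
The coefficient of $X^u$ in $\sigma\zeta-\zeta$ is $c_u(\sigma(u)-1)$. Hence every $c_{\lambda_j}$ is non-zero, and $X^{\lambda_j}$ appears in $\sigma\zeta-\zeta$ exactly when $\sigma(\lambda_j)\neq1$. So $\sigma\zeta-\zeta\sim X^{\lambda_j}$ implies $\sigma\in G_{j-1}-G_j$, and $\sigma\zeta=\zeta$ implies $\sigma\in G_g$. The hypotheses cover all cases and the conclusions exclude each other, so the converses hold. In particular $G_{j-1}\neq G_j$, that is $\lambda_j\notin M_{j-1}$, and $\deg f=[G:G_g]$. By Galois theory $\Frac A[\zeta]$ is the fixed field of $G_g$. As $P$ is normal and integral over $A$, the normalization of $A[\zeta]$ is $P^{G_g}=\C[[\rho^\vee\cap M_g]]$. $\Box$

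\medskip

The {\it semigroup} of $\zeta$ is
\[
\Gamma=(\rho^\vee\cap M)+\sum_{j=1}^g\Z_{\geq0}\gamma_j,\qquad
\gamma_1=\lambda_1,\quad\gamma_{j+1}=n_j\gamma_j+\lambda_{j+1}-\lambda_j .
\]
We have $\gamma_1<\dots<\gamma_g$ and, by induction on $j$,
\begin{equation}\label{gamma}
\gamma_j=\lambda_j+\sum_{k<j}(n_k-1)\,n_{k+1}\cdots n_{j-1}\,\lambda_k .
\end{equation}
Thus $\gamma_j\equiv\lambda_j$ modulo $M_{j-1}$, so $\Gamma$ generates $M_g$ and $\bar\Gamma=\rho^\vee\cap M_g$. The germs $(S,0)$ and $(Z^\Gamma,0)$ therefore have the same normalization.

\begin{lemma}\label{semi}
For $1\leq j\leq g$ there is a monic polynomial $q_j\in A[Y]$ of degree $n_1\cdots n_{j-1}$ (a semi-root) such that $q_j(\zeta)\sim X^{\gamma_j}$.
\end{lemma}
{\em Proof}.
Let $\zeta_j$ be the average of the $\sigma\zeta$ over $\sigma\in G_{j-1}$. It is the sum of the terms of $\zeta$ with exponent in $M_{j-1}$. By Lemma \ref{char}, $\zeta-\zeta_j$ is divisible by $X^{\lambda_j}$ and contains this monomial, so $\zeta-\zeta_j\sim X^{\lambda_j}$. The polynomial
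\[
q_j=\prod_{\sigma\in G/G_{j-1}}(Y-\sigma\zeta_j)
\]
is $G$-invariant, hence lies in $A[Y]$, and it has the required degree. If $k<j$ and $\sigma\in G_{k-1}-G_k$, then
\[
\zeta-\sigma\zeta_j=(\zeta-\sigma\zeta)+\sigma(\zeta-\zeta_j)\sim X^{\lambda_k}.
\]
The set $G_{k-1}-G_k$ consists of $(n_k-1)n_{k+1}\cdots n_{j-1}$ cosets of $G_{j-1}$, and we conclude by (\ref{gamma}). $\Box$

\section{Analytical invariance of the semigroups}

We begin with the lemma which recovers a semigroup from its graded algebra.

\begin{lemma}\label{pencil}
Let $\Lambda$, $\Lambda'$ be semigroups as in Section \ref{s1}, with weights $n$, $n'$. If the graded $\C$-algebras $\C[\Lambda]^{(n)}$ and $\C[\Lambda']^{(n')}$ are isomorphic, then there is an isomorphism $\Lambda\cong\Lambda'$ carrying $n$ to $n'$.
\end{lemma}
{\em Proof}.
Identify both algebras with $H=\bigoplus H_k$, so that $H_k$ has two bases $(X^u)_{u\in\Lambda_k}$ and $(W^v)_{v\in\Lambda'_k}$. Choose injective additive maps $\ell:\Lambda\to\C$ and $\ell':\Lambda'\to\C$, by sending a basis of each lattice to numbers linearly independent over $\Q$. The formulas
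\[
\delta X^u=\ell(u)X^u,\qquad\delta'W^v=\ell'(v)W^v
\]
define derivations of $H$ which preserve each $H_k$. Let $K$ be an algebraic closure of $\C(t)$, and consider the $K$-linear derivation
\[
\Delta=(1-t)\,\delta+t\,\delta'
\]
of the domain $H\otimes_\C K=K[\Lambda]$. Let $\Sigma_k\subset K$ be the set of its eigenvalues on $H_k\otimes K$. If $\Delta\phi=a\phi$ and $\Delta\psi=b\psi$ with $\phi,\psi\neq0$, then $\phi\psi\neq0$ and $\Delta(\phi\psi)=(a+b)\phi\psi$. Hence $\Sigma=\{(k,a):k\geq0,\ a\in\Sigma_k\}$ is a sub-semigroup of $\Z\times K$.

The characteristic polynomial $\prod_i(z-a_i)$ of $\Delta$ on $H_k\otimes K$ has coefficients in $\C[t]$, so its roots $a_i$ lie in the integral closure $B$ of $\C[t]$ in $K$. By the lying-over theorem, $B$ has a maximal ideal containing $t$. Its residue field is algebraic over $\C$, so we obtain a $\C$-algebra homomorphism $\varepsilon:B\to\C$ with $\varepsilon(t)=0$, independent of $k$. At $t=0$ the matrix of $\Delta$ becomes that of $\delta$, whence
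\[
\prod_i\bigl(z-\varepsilon(a_i)\bigr)=\prod_{u\in\Lambda_k}\bigl(z-\ell(u)\bigr).
\]
The roots on the right are distinct, so $\varepsilon$ maps $\Sigma_k$ bijectively onto $\ell(\Lambda_k)$. Therefore $(k,a)\mapsto\ell^{-1}(\varepsilon(a))$ is a bijection $\Sigma\to\Lambda$. It is additive and preserves degrees. The same argument at $t=1$ gives a degree-preserving isomorphism $\Sigma\to\Lambda'$. $\Box$

\medskip

Now let $(X,0)$ be a toric or a quasi-ordinary hypersurface germ, with analytic algebra $R$ and normalization $\bar R$. Blow up the maximal ideal of $\bar R$ and normalize. The inverse image of the closed point is a non-empty divisor $E$ with finitely many components. The order of vanishing along a component $D$ is a valuation $\nu_D$ with values in $\Z$, non-negative on $\bar R$ and positive on its maximal ideal. Following \cite{GG}, we denote by $\gr_D(X,0)$ the graded ring of the filtration of $R$ by the ideals $\{\phi\in R:\nu_D(\phi)\geq k\}$.

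The construction involves no choice. An isomorphism $(X,0)\cong(X',0)$ therefore takes each $D$ to a component $D'$ of $E'$, and induces a graded isomorphism
\begin{equation}\label{can}
\gr_D(X,0)\cong\gr_{D'}(X',0).
\end{equation}

\begin{lemma}\label{val}
Write $\bar R=\C[[\bar\Lambda]]$. For each component $D$ of $E$ there is a weight $n$ such that $\nu_D=\ord_n$.
\end{lemma}
{\em Proof}.
Let $L$ be the lattice spanned by $\bar\Lambda$. The group $T=\Hom(L,\C^*)$ acts on $\bar R$ by $\tau X^u=\tau(u)X^u$, so it permutes the valuations of the $r$ components of $E$. Every element of $T$ is an $r!$-th power, hence $T$ fixes $\nu_D$.

The formula $n(u)=\nu_D(X^u)$ defines a weight. Let $\phi\neq0$ and $k=\ord_n\phi$, and consider the $T$-stable ideal $I=\{\psi\in\bar R:\nu_D(\psi)>k\}$. As $\C[\bar\Lambda]$ is Noetherian, the monomials of degree $>k$ are all multiples of finitely many of them, so $\phi-\phi_{|n}\in I$. The terms of $\phi_{|n}$ have value $k$, and they are eigenvectors of $T$ for distinct characters. If their sum were in $I$, each of them would be in $I$, which is false. So $\nu_D(\phi)=\nu_D(\phi_{|n})=k$. $\Box$

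\medskip

From now on $D$ is any component of $E$ and $n$ is its weight. The isomorphisms in the two propositions below are graded, so they also identify the maximal graded ideals.

\subsection{The case of toric germs}

\begin{proposition}\label{tor}
The graded algebra $\gr_D(Z^\Lambda,0)$ is isomorphic to $\C[\Lambda]^{(n)}$.
\end{proposition}
{\em Proof}.
The initial forms of the elements of $\C[[\Lambda]]$ span $\C[\Lambda]$. Apply Lemma \ref{val} and (\ref{gr}). $\Box$

\begin{corollary}\label{torinv}
If the germs $(Z^\Lambda,0)$ and $(Z^{\Lambda'},0)$ are isomorphic, so are the semigroups $\Lambda$ and $\Lambda'$.
\end{corollary}
{\em Proof}.
By (\ref{can}) and Proposition \ref{tor} there is a graded isomorphism $\C[\Lambda]^{(n)}\cong\C[\Lambda']^{(n')}$, where $n'$ is the weight of $D'$. Apply Lemma \ref{pencil}. $\Box$

\subsection{The case of quasi-ordinary hypersurfaces}

We return to the notation of Section \ref{s2}. Here $R=A[\zeta]$ and $\bar R=\C[[\bar\Gamma]]$, so the divisor $E$ is the same for $(S,0)$ and for $(Z^\Gamma,0)$.

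\begin{proposition}\label{qo}
The graded algebra $\gr_D(S,0)$ is isomorphic to $\C[\Gamma]^{(n)}$, hence to $\gr_D(Z^\Gamma,0)$. In particular it is of finite type over $\C$.
\end{proposition}
{\em Proof}.
By Lemma \ref{val} and (\ref{gr}), we must show that the initial forms of the elements of $A[\zeta]$ span $\C[\Gamma]$. For $a\in\Z_{\geq0}^g$ put $q^a=\prod q_j^{a_j}$ and $\gamma(a)=\sum a_j\gamma_j$. By Lemma \ref{semi}, for $0\neq h\in A$ we have
\begin{equation}\label{in}
\bigl(h\,q^a(\zeta)\bigr)_{|n}=c\,h_{|n}X^{\gamma(a)}\quad\mbox{with }c\in\C^* .
\end{equation}
Taking for $h$ the monomials of $A$, we obtain all the monomials of $\C[\Gamma]$, up to non-zero constants.

Conversely, restrict $a$ to the range $0\leq a_j<n_j$. The monic polynomials $q^a$ then have the degrees $0,1,\dots,\deg f-1$, each exactly once. So every non-zero $\phi\in A[\zeta]$ is a sum $\sum h_aq^a(\zeta)$ with $h_a\in A$. In this range the vectors $\gamma(a)$ are distinct modulo $M$. Indeed, suppose that $\gamma(a)-\gamma(b)\in M$ and that $j$ is the last index with $a_j\neq b_j$. Then $(a_j-b_j)\lambda_j\in M_{j-1}$, which is impossible since $\lambda_j$ has order $n_j$ modulo $M_{j-1}$. By (\ref{in}), the initial forms of the non-zero summands $h_aq^a(\zeta)$ lie in $\C[\Gamma]$, and no two of them share a monomial. Hence $\phi_{|n}$ is the sum of those of least degree, and it lies in $\C[\Gamma]$. $\Box$

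\begin{corollary}\label{qoinv}
If two quasi-ordinary branches $\zeta$ and $\zeta'$ parametrize isomorphic germs, their semigroups $\Gamma$ and $\Gamma'$ are isomorphic.
\end{corollary}
{\em Proof}.
By (\ref{can}) and Proposition \ref{qo} there is a graded isomorphism $\C[\Gamma]^{(n)}\cong\C[\Gamma']^{(n')}$. Apply Lemma \ref{pencil}. $\Box$

\medskip

For completeness we recall how the exponents are read from $\Gamma$ (cf.\ \cite{GP1}). Let $e_1,\dots,e_d$ be the canonical basis of $\Z^d$. The branch $\zeta$ is {\it normalized} if the $g$-tuples $(\lambda_{1,i},\dots,\lambda_{g,i})$, for $i=1,\dots,d$, are lexicographically non-increasing, and $\lambda_1$ is not of the form $ae_1$ with $a<1$.

\begin{corollary}\label{exp}
Normalized branches parametrizing isomorphic germs have the same characteristic exponents.
\end{corollary}
{\em Proof}.
Suppose that some $\gamma_j$ lies on the $i$-th coordinate axis. Since $0<\lambda_1\leq\gamma_j$, so does $\lambda_1$, and the normalization gives $i=1$ and $e_1\leq\lambda_1\leq\gamma_j$. Hence, for every $i$, the vector $e_i$ is the least non-zero element of $\Gamma$ on the $i$-th axis. The same holds for $\Gamma'$. An isomorphism $\Gamma\to\Gamma'$ extends to a linear automorphism of $\R^d$ preserving $\R^d_{\geq0}$. It permutes the axes, hence the $e_i$. So $\Gamma=\Gamma'$ after a permutation of the coordinates.

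Starting from $M_0=\Z^d$, we recover $\gamma_j$ as the least element of $\Gamma$ outside $M_{j-1}$, and then $M_j=M_{j-1}+\Z\gamma_j$ and $n_j$. The process stops at $j=g$, when $\Gamma\subset M_j$. Formula (\ref{gamma}) then gives the $\lambda_j$. The exponents of the two branches thus differ by a permutation of the coordinates, and the lexicographic condition makes them equal. $\Box$

\begin{remark}
Lemmas \ref{char} and \ref{semi}, Proposition \ref{qo} and Corollary \ref{qoinv} use only that $\zeta$ is a non-unit of $P$ satisfying (\ref{dom}), with minimal polynomial $f$ over $A$. Their proofs hold word for word when $\rho^\vee$ is any strictly convex rational polyhedral cone of dimension $d$. They therefore cover the toric quasi-ordinary hypersurfaces of \cite{GP3} as well.
\end{remark}

\end{document}
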